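# Trapping threshold and charge amplification in the parametrically driven nonlinear Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Dirac equation with nonlinearity parameter $\kappa$ and parametric force $f(x)=r\cos Kx$ is studied without a variational ansatz. The transition from trapped to free soliton motion has so far been located numerically, within a five collective coordinate approximation. We derive it from the field equation. The soliton obeys a pendulum equation with critical velocity $v_c=r\sqrt W$. At the same time it drifts along a noncompact symmetry that the force leaves unbroken, and this amplifies its charge. For weakly relativistic solitons with $1\le\kappa<2$ we prove these laws and give $W$ explicitly. For other $\kappa$ and for finite binding we derive them by a formal multiple-scale expansion. We prove that the weakly relativistic barrier increases with $\kappa$ over an explicit range of $K$, and that it changes sign for every $\kappa<2$. The charge amplification diverges as a power of $|v-v_c|$ at the transition.

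## I. Introduction

The nonlinear Dirac (NLD) equation with scalar self-interaction is a classical model of an extended particle [1]. In 1+1 dimensions its solitary waves are known for every power $\kappa$ of the nonlinearity [2]. It is therefore a natural setting for length-scale competition, which arises when the period of a perturbation is comparable to the soliton width [3].

Quintero, Sánchez-Rey, Cooper and Mertens [4] studied the parametric force $r\cos Kx$ at $\kappa=1$, using five collective coordinates (5CC) and simulations. They found trapped motion for long periods and free motion for short ones. In between, their simulations showed an instability that the 5CC equations missed. Cooper, Khare, Quintero, Sánchez-Rey, Mertens and Saxena [5] extended the approximation to arbitrary $\kappa$. Integrating it numerically for $\kappa=1/2,1,2$, at one frequency and one initial velocity, they found that the trapped region grows with $\kappa$. They also reported significant discrepancies with simulations in the slow oscillations. Later work concerns a uniform, time-periodic force and its stationary solutions [6]. We know of no derivation of the transition curve from the field equation.

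In this paper we give such a derivation. It requires the response of the whole field to the force. It also requires one more collective coordinate, which comes from the $SU(1,1)$ symmetry of the unforced equation. That symmetry was found by Galindo, and its bi-frequency solitary waves were studied by Boussaïd and Comech [7].

Our proof draws on the nonrelativistic limit of NLD equations [8] and on the modulation theory of nonlinear Schrödinger (NLS) solitons in external potentials [9]. The results of [9] do not apply directly. Here the limiting system has an indefinite energy, and the force on the soliton appears only at second order.

Section II introduces the equation and its residual symmetry. Section III derives the slow equations formally. Section IV proves them for weakly relativistic solitons, independently of Sec. III. Section V gives the transition curve and the charge amplification, and Sec. VI summarizes. The integrals are evaluated in the Appendix.

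## II. Parametrically driven NLD equation and its residual symmetry

We set the mass and the coupling to one and consider the undamped equation of [5],

$$i\gamma^\mu\partial_\mu\Psi-\Psi+N(\bar\Psi\Psi)\Psi=f(x)\Psi^*,\qquad f=r\cos Kx. \tag{2.1}$$

Here $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$, and $N(s)=|s|^{\kappa-1}s$ extends $s^\kappa$ to negative $s$. Write $\Psi=(\psi_1,i\psi_2)$ and define the real-linear operators

$$\mathcal J=-i\sigma_3,\qquad \mathcal Z\psi=\sigma_3\psi^*,\qquad \mathcal B\psi=\sigma_2\mathcal Z\psi=i\sigma_1\psi^* .$$

Then (2.1) becomes

$$\psi_t=\sigma_2\psi_x+\mathcal J\,[1-N(s)+f\mathcal Z]\,\psi,\qquad s=|\psi_1|^2-|\psi_2|^2 . \tag{2.2}$$

The operators $\sigma_2$ and $\mathcal Z$ square to one, commute with each other, and anticommute with $\mathcal J$. Hence $\mathcal B$ commutes with all three. Moreover, $e^{\theta\mathcal B}=\cosh\theta+\mathcal B\sinh\theta$ preserves $s$. Therefore **$e^{\theta\mathcal B}$ maps solutions to solutions for every real force $f$**.

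Let $u\cdot v=u_1v_1+u_2v_2$, without conjugation. From (2.2), the quantity $S=\mathrm{Re}\int\psi\cdot\sigma_1\psi\,dx$ and the field momentum $P$ obey

$$\dot S=0,\qquad \dot P=-\int f'\,\mathrm{Re}(\psi\cdot\psi)\,dx . \tag{2.3}$$

The charge $Q=\int|\psi|^2dx$ is not conserved.

The unforced soliton [2] is $\psi_0e^{-i\omega t}$, where $\psi_0=(A,B)$ is real. With $\beta=\sqrt{1-\omega^2}$,

$$(A^2-B^2)^\kappa=\frac{(\kappa+1)\beta^2}{1+\omega\cosh2\kappa\beta x},\qquad \frac BA=\sqrt{\frac{1-\omega}{1+\omega}}\tanh\kappa\beta x . \tag{2.4}$$

It satisfies $D\psi_0=\omega\psi_0$ with $D=i\sigma_2\partial_x+(1-s^\kappa)\sigma_3$, and consequently $s'=-4\omega AB$. Moving solitons are obtained by Lorentz boosts and have $S=0$.

The wave $e^{\theta\mathcal B}(\psi_0e^{-i\omega t})$ has the same energy as the soliton, but its charge density is

$$(A^2+B^2)\cosh2\theta-2AB\sinh2\theta\,\sin2\omega t . \tag{2.5}$$

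The 5CC ansatz does not contain the coordinate $\theta$.

## III. Equations for the collective coordinates

This section is a formal expansion in $r$ at fixed $\kappa$, $K$ and $\omega>1/3$, for velocities of order $r$ and times of order $1/r$. We assume that the free oscillations excited at $t=0$ remain of order $r$. We exclude $K=2\sqrt{9\omega^2-1}$, where the emitted radiation is Bragg reflected.

Let $z=x-q(t)$, with $\dot q$, $\dot\theta$ and $\dot\phi-\omega$ of order $r$. The force generates two new harmonics:

$$\psi=e^{\theta\mathcal B}\left[\psi_0(z)e^{-i\phi}+\chi(z)e^{i\phi}+\zeta(z)e^{-3i\phi}+\dots\right].$$

The omitted $O(r)$ terms proportional to $e^{-i\phi}$ give the soliton its momentum $M_0\dot q$, where $M_0$ is the rest energy. They do not contribute to the mean force at order $r^2$. Put

$$w=\sigma_3\psi_0,\qquad h=(f+\dot\theta\sigma_1)\psi_0,\qquad \Sigma=w\cdot(\chi^*+\zeta),\qquad N'=\kappa s^{\kappa-1}.$$

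At first order, (2.2) gives

$$(D+\omega)\chi=-h+N'\Sigma^*w,\qquad (D-3\omega)\zeta=N'\Sigma\,w . \tag{3.1}$$

The kernel of $D+\omega$ is spanned by $\sigma_1\psi_0$. We have $\sigma_1\psi_0\cdot(D+\omega)\chi=-(w\cdot\chi)'$ and $\sigma_1\psi_0\cdot w=0$. Hence

$$J(z):=w\cdot\chi=\int_{-\infty}^z\left[2ABf+\dot\theta\,|\psi_0|^2\right]dz' .$$

A localized $\chi$ requires $J(\infty)=0$, which fixes the drift:

$$2\dot\theta=rKG\sin Kq,\qquad G=\frac1{\omega Q}\int s\cos Kz\,dz . \tag{3.2}$$

Here $Q$ is the charge of $\psi_0$. The second equation in (3.1) becomes a linear ordinary differential equation with a known source,

$$(D-3\omega)\zeta-N'(w\cdot\zeta)\,w=N'Jw, \tag{3.3}$$

to be solved with outgoing waves at infinity.

By (2.3), the mean force on the field is $-2\int f'\psi_0\cdot\mathrm{Re}\,\chi$. The condition $S=0$ gives $\int\sigma_1\psi_0\cdot\mathrm{Re}\,\chi=0$, so this force equals $-2\int\partial_qh\cdot\mathrm{Re}\,\chi$.

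Let $\chi^0$ be a real localized solution of $(D+\omega)\chi^0=-h$. It also satisfies $w\cdot\chi^0=J$. Substituting for $\partial_qh$ and using (3.1), the force becomes

$$-2\int\partial_q\chi^0\cdot h+2\int N'\,\partial_qJ\;\mathrm{Re}\,\Sigma .$$

The Green's functions of $D+\omega$ and of (3.3) are symmetric. The force is therefore $-\partial_qU$, with $U=\int h\cdot\chi^0-\int N'J\,\mathrm{Re}\,\Sigma$.

To evaluate the first term, write $\chi^0=c(z)\sigma_1\psi_0+(J/s)\psi_0$. Its equation gives $c's=-\psi_0\cdot h-2\omega|\psi_0|^2J/s$. Since $\sigma_1\psi_0\cdot h=J'$, an integration by parts yields

$$U=\int\left[2\omega|\psi_0|^2\frac{J^2}{s^2}+\frac{2J}{s}\,\psi_0\cdot h-N'J\,(J+w\cdot\mathrm{Re}\,\zeta)\right]dz . \tag{3.4}$$

Subtracting the momentum flux of the radiation, we obtain

$$M_0\ddot q=-\partial_qU-\frac{9\omega^2-1}{3\omega}\Big[|\zeta|^2\Big]_{-\infty}^{+\infty}=:-\tfrac12M_0r^2KW\sin2Kq . \tag{3.5}$$

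The middle expression is quadratic in $(\cos Kq,\sin Kq)$ and odd in $q$ by parity. So it has the form on the right, and this defines $W(\kappa,\omega,K)$.

In the variables $\tau=rKt$, $Y=Kq$ and $\Theta=2\theta$, Eqs. (2.5), (3.2) and (3.5) read

$$Y''=-\tfrac12W\sin2Y,\qquad \Theta'=G\sin Y,\qquad Q(t)=Q(0)\cosh\Theta . \tag{3.6}$$

## IV. Proof for weakly relativistic solitons

Define

$$R(z)=\left[(\kappa+1)\,\mathrm{sech}^2\kappa z\right]^{1/(2\kappa)},\qquad \varrho=\frac{R^2}{\|R\|_2^2},\qquad \hat\varrho(k)=\int\varrho\,e^{ikz}dz,$$

$$j(z)=\int_{-\infty}^z\varrho(z')\left[e^{ikz'}-\hat\varrho(k)\right]dz',\qquad W_\kappa(k)=\hat\varrho(2k)+k^2\int\frac{j^2}{\varrho}\,dz . \tag{4.1}$$

The number $W_\kappa(k)$ is real because $j(-z)=-j(z)^*$.

**Theorem.** *Fix $1\le\kappa<2$, $k>0$, $\tau_0>0$ and real $Y_0,V$. Put $K=\beta k$ and $r=\beta\varepsilon$. Let $\Psi$ solve (2.1), starting from the unforced soliton with frequency $\sqrt{1-\beta^2}$, center $Y_0/K$ and velocity $v=rV$. Let $Y,\Theta$ solve (3.6) with*

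$$W=W_\kappa(k),\qquad G=\hat\varrho(k),\qquad (Y,Y',\Theta)(0)=(Y_0,V,0).$$

*For every $\delta>0$ there is $\varepsilon_0>0$ with the following property. For each $0<\varepsilon<\varepsilon_0$ and all sufficiently small $\beta$ (depending on $\varepsilon$), the solution exists in $H^1$ for $0\le\tau=rKt\le\tau_0$, and throughout this interval*

$$\int\left|\frac{\Psi^\dagger\Psi(x,t)}{Q(0)}-\cosh\Theta(\tau)\;\beta\varrho\!\left(\beta x-\frac{Y(\tau)}k\right)\right|dx<\delta . \tag{4.2}$$

For $\kappa\ge1$ the nonlinearity is $C^1$, maps $H^1$ continuously to itself, and is $L^2$-Lipschitz on bounded sets of $H^1$. The usual contraction argument gives unique local $H^1$ solutions of the equations below. They continue as long as their $H^1$ norm is bounded, and the differential identities we use follow by the usual regularization [10].

### A. The limit $\beta\to0$ at fixed $\varepsilon$

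Define $\mu(x)$ by $\tanh2\mu=f$, so that $1+f\mathcal Z=\sqrt{1-f^2}\,e^{2\mu\mathcal Z}$. Then $\tilde\psi=e^{\mu\mathcal Z}\psi$ satisfies exactly

$$\tilde\psi_t=\sigma_2\tilde\psi_x-\mu_x\mathcal B\tilde\psi+\mathcal J\left[\sqrt{1-f^2}-N(s(\psi))\,e^{-2\mu\mathcal Z}\right]\tilde\psi .$$

Set $X=\beta x$, $T=\beta^2t/2$, $F(X)=\cos kX$ and $\tilde\psi=(\beta^2/2)^{1/(2\kappa)}e^{t\mathcal J}u(X,T)$. The operator $e^{t\mathcal J}$ preserves $s$ and commutes with $\mathcal B$, so

$$u(T)=U_\beta(T,0)u(0)+\int_0^TU_\beta(T,T')\,[\mathcal N(u)+e_\beta]\,dT',$$

$$\mathcal N(u)=-\mathcal J\,[N(s(u))+\varepsilon^2F^2]\,u-\varepsilon F'\mathcal Bu .$$

While $\|u\|_\infty$ is bounded, we have $\|e_\beta\|_2\le C\beta\|u\|_2$ and $\|\mathcal N(u)+e_\beta\|_{H^1}\le C\|u\|_{H^1}$.

The propagator $U_\beta$ is the unitary Fourier multiplier $e^{-t\mathcal J}e^{(t-t')(\mathcal J+i\beta\xi\sigma_2)}e^{t'\mathcal J}$. Because $(\mathcal J+i\beta\xi\sigma_2)^2=-(1+\beta^2\xi^2)$, it converges strongly to $e^{(T-T')\xi^2\mathcal J}$, uniformly for bounded $T,T'$.

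The limiting equation, written for $\Phi=(u_1,u_2^*)$, is

$$\Phi_T=i\left[\Phi_{XX}+(N(s)+\varepsilon^2F^2)\Phi\right]+\varepsilon F'\sigma_2\Phi,\qquad s=|\Phi_1|^2-|\Phi_2|^2 . \tag{4.3}$$

Its linear part contains the complex potentials $\varepsilon^2F^2\mp i\varepsilon F'$ of Wadati [11]. By (2.4), the initial data converge in $H^1$ to

$$\Phi(0)=\left(e^{i\varepsilon V(X-X_0)}R(X-X_0),\,0\right),\qquad X_0=Y_0/k .$$

Suppose that the limiting solution $u^0$ exists up to $T_0=\tau_0/(2\varepsilon k)$. This is proved in Sec. IV C. As long as $\|u\|_\infty\le1+\sup\|u^0\|_\infty$, Gronwall's inequality bounds $\|u\|_{H^1}$ uniformly in $\beta$. Subtracting the two integral equations gives

$$\|u-u^0\|_2(T)\le o(1)+C\int_0^T\|u-u^0\|_2\,dT' .$$

Here strong convergence of $U_\beta$ is applied on the compact set $\{\mathcal N(u^0(T))\}\subset L^2$. Thus $u\to u^0$ in $L^2$, and by interpolation in $L^\infty$. The assumed bound therefore persists up to $T_0$ for small $\beta$.

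Since $|\psi|^2=(\beta^2/2)^{1/\kappa}|u|^2(1+O(\beta))$, it remains to prove the analogue of (4.2) for $|\Phi|^2/\|R\|_2^2$ as $\varepsilon\to0$.

### B. Decomposition of the solution

Equation (4.3) conserves $\int s=\|R\|_2^2$, $\mathrm{Re}\int\Phi_1\Phi_2^*=0$, and

$$\mathcal E=\int\Big[|\Phi_{1X}|^2-|\Phi_{2X}|^2+s-\frac{|s|^{\kappa+1}}{\kappa+1}-\varepsilon^2F^2s+2\varepsilon F'\,\mathrm{Re}(\Phi_1\Phi_2^*)\Big]dX .$$

Its momentum $\mathcal P=\mathrm{Im}\int(\Phi_1^*\Phi_{1X}-\Phi_2^*\Phi_{2X})$ obeys

$$\mathcal P_T=\varepsilon^2\int(F^2)'s-2\varepsilon\int F''\,\mathrm{Re}(\Phi_1\Phi_2^*) . \tag{4.4}$$

All these expressions are invariant under $\Phi\mapsto e^{\theta\sigma_2}\Phi$. Write

$$\Phi=e^{-\theta\sigma_2}(a,b),\qquad \tanh2\theta=-\langle\Phi,\sigma_2\Phi\rangle/\|\Phi\|_2^2 .$$

The ratio has modulus less than one because $\int s>0$. This choice and the second conservation law give $\int ab^*=0$. Differentiating that constraint gives

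$$\theta_T=-\varepsilon\,\frac{\int F'(|a|^2+|b|^2)}{\int(|a|^2+|b|^2)} . \tag{4.5}$$

The pair $(a,b)$ solves (4.3) with $F'$ replaced by $\tilde g=F'+\theta_T/\varepsilon$.

Let $L=-\partial_z^2+1-R^{2\kappa}$. We have $L=d^\dagger d$ with $d=\partial_z+\tanh\kappa z$, and $dd^\dagger=-\partial_z^2+1+(\kappa-1)\,\mathrm{sech}^2\kappa z$ has no eigenvalues. So the only eigenvalue of $L$ is $0$, with eigenfunction $R$. The rest of the spectrum is $[1,\infty)$.

From now on $q$ and $z=X-q$ are scaled variables. Define the real function $b_0(z;q)$ by

$$Lb_0=gR,\qquad \int Rb_0=0,\qquad g=F'(q+z)-\int\varrho(z')F'(q+z')\,dz' .$$

It is a combination of $\cos kq$ and $\sin kq$ with coefficients in $H^2$.

Let $\mathrm{dist}(a)$ be the $H^1$ distance from $a$ to the translates and phase rotations of $R$. While it is small, the implicit function theorem gives $C^1$ functions $q,\phi$ such that

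$$a=e^{i\phi}(R+\alpha),\qquad b=\varepsilon e^{i\phi}(b_0+y),\qquad \mathrm{Im}\int R\alpha=\mathrm{Re}\int zR\alpha=0 .$$

Here $\|\alpha\|_{H^1}\le C\,\mathrm{dist}(a)$ and $q(0)=X_0$.

Put $\eta=1+\|y\|_{H^1}$. We work on an interval $[0,T_*]\subset[0,T_0]$ on which the decomposition holds and $\eta\le\Lambda$. The constant $\Lambda$ will be chosen later, and $\varepsilon$ is small depending on it. Constants $C$ are independent of both $\Lambda$ and $\varepsilon$.

We use Weinstein's inequality [12]. Let $\mathcal S(a)=\int\big(|a_X|^2+|a|^2-|a|^{2\kappa+2}/(\kappa+1)\big)$. If $\kappa<2$, $\|a\|_2=\|R\|_2$ and $\mathrm{dist}(a)$ is small, then

$$\mathrm{dist}(a)^2\le C\,[\mathcal S(a)-\mathcal S(R)] .$$

The conservation laws give $\mathcal S(a)=\mathcal S(R)+O(\varepsilon^2\eta^2)$ and $\|a\|_2^2=\|R\|_2^2+O(\varepsilon^2\eta^2)$. Applying the inequality to $a\|R\|_2/\|a\|_2$, and then using (4.5), we find

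$$\|\alpha\|_{H^1}\le C\varepsilon\eta,\qquad |\tilde g-g|\le C\varepsilon\eta . \tag{4.6}$$

In particular, the decomposition cannot break down while $\eta\le\Lambda$.

Next, let $\Delta=N(s)-R^{2\kappa}$. We claim that

$$\Delta=2\kappa R^{2\kappa-1}\mathrm{Re}\,\alpha+\Delta_2,\qquad \|\Delta_2\|_{H^1}\le C\varepsilon^2\eta^2 . \tag{4.7}$$

To see this, put $h=(\alpha,\varepsilon(b_0+y))$. Where $|h|\le R/4$ we have $s\ge R^2/2$, and Taylor's formula applies. Elsewhere we use that $N(s(\cdot))$ is $C^1$ and homogeneous of degree $2\kappa\ge2$. Since $|R'|\le R$, both cases give $|\Delta_2|+|\partial_z\Delta_2|\le C|h|(|h|+|h_z|)$, which proves (4.7).

The equation for $\alpha$ is

$$\alpha_T=-iL\alpha+q_T(R+\alpha)_z+i(1-\phi_T+\Delta+\varepsilon^2F^2)(R+\alpha)-i\varepsilon^2\tilde g\,(b_0+y).$$

Pairing its imaginary part with $R$ and its real part with $zR$ gives $|q_T|+|\phi_T-1|\le C\varepsilon\eta$. In the second pairing, $L(zR)=-2R'$. Also $\mathcal P=-2\int R'\,\mathrm{Im}\,\alpha+O(\varepsilon^2\eta^2)$. Hence

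$$q_T=2\mathcal P/\|R\|_2^2+O(\varepsilon^2\eta^2). \tag{4.8}$$

### C. Control of the negative-energy component

The remainder $y$ satisfies

$$y_T=-iLy+q_Ty_z+i(1-\phi_T+\Delta+\varepsilon^2F^2)\,y+\mathcal R, \tag{4.9}$$

$$\mathcal R=q_T(\partial_z-\partial_q)b_0+i(1-\phi_T+\Delta+\varepsilon^2F^2)\,b_0+i(\tilde g-g)R+i\tilde g\alpha .$$

The bounds above give $\|\mathcal R\|_{H^1}\le C\varepsilon\eta$. The form $\langle y,(L+1)y\rangle$ is equivalent to $\|y\|_{H^1}^2$, and its time derivative is

$$q_T\int(R^{2\kappa})'|y|^2-2\,\mathrm{Im}\int(\Delta+\varepsilon^2F^2)_z\,y_z^*\,y+2\,\mathrm{Re}\langle(L+1)y,\mathcal R\rangle .$$

Let $\|y\|_{\rm loc}=\|R^{1/2}y\|_\infty$. By (4.6) and (4.7), this derivative is at most $C\varepsilon\eta^2(1+\|y\|_{\rm loc}+\varepsilon\eta^2)$. Since $y(0)=-b_0$, for $\varepsilon\Lambda^2\le1$ we obtain

$$\eta(T)\le C\exp\Big[C\varepsilon\int_0^T(1+\|y\|_{\rm loc})\,dT'\Big]. \tag{4.10}$$

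We now show that the local norm is small on average. Let $P_c$ project onto the continuous spectral subspace of $L$. The uniform RAGE theorem [13] states that for every compact operator $\mathcal K$,

$$\epsilon_{\mathcal K}(\ell):=\Big\|\frac1\ell\int_0^\ell e^{iLT}\mathcal KP_c\,e^{-iLT}dT\Big\|\to0\qquad(\ell\to\infty).$$

We take $\mathcal K=(L+1)^{-1/2}R\,(L+1)^{-1/2}$.

The constraint $\int ab^*=0$ gives $\int Ry=O(\varepsilon\eta^2)$, so $y=P_cy+O_\Lambda(\varepsilon)$. Equation (4.9) gives $y_T=-iLy+O_\Lambda(\varepsilon)$ in $L^2$. On any window $[T_1,T_1+\ell]\subset[0,T_*]$ with $\ell\ge1$, it follows that

$$y(T_1+T)=e^{-iLT}P_c\,y(T_1)+O_\Lambda(\varepsilon\ell)\quad\text{in }L^2 .$$

The mean of $\|R^{1/2}y\|_2^2$ over the window is thus at most $C_\Lambda[\epsilon_{\mathcal K}(\ell)+\varepsilon^2\ell^2]$. Moreover, $\|y\|_{\rm loc}^2\le C\Lambda\|R^{1/2}y\|_2$.

Divide $[0,T_*]$ into windows of length $\ell=\varepsilon^{-1/2}$ and one shorter remainder. Summing gives

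$$\varepsilon\int_0^{T_*}\|y\|_{\rm loc}\,dT\le C_\Lambda\left[\epsilon_{\mathcal K}(\varepsilon^{-1/2})^{1/4}+\varepsilon^{1/4}\right]\longrightarrow0 . \tag{4.11}$$

For small $\varepsilon$, (4.10) now gives $\eta\le C_1$ with $C_1$ independent of $\Lambda$. Choose $\Lambda=2C_1$. Since $|\theta_T|\le\varepsilon k$, the solution $\Phi$ stays bounded in $H^1$. By continuity it exists, and all the estimates hold, up to $T_0$.

### D. The force

Inserting the decomposition into (4.4) gives

$$\mathcal P_T=\varepsilon^2\,\partial_q\Big[\int F(q+z)^2R^2\,dz-\int gR\,b_0\,dz\Big]+O(\varepsilon^2\|y\|_{\rm loc}+\varepsilon^3).$$

We used $\partial_q\int gRb_0=2\int F''Rb_0$, which follows from the symmetry of $L$ and $\int Rb_0=0$.

Put $\tilde J=\int_{-\infty}^z\varrho g=\mathrm{Re}(ike^{ikq}j)$. The equation for $b_0$ integrates to $(b_0/R)'=-\tilde J/\varrho$. The bracket above therefore equals

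$$\|R\|_2^2\int\Big(\varrho F^2-\frac{\tilde J^2}{\varrho}\Big)dz=\text{const}+\tfrac12\|R\|_2^2\,W_\kappa(k)\cos2kq . \tag{4.12}$$

Recall that $\tau=2\varepsilon kT$, and set $\tilde Y=kq$ and $\tilde V=\mathcal P/(\varepsilon\|R\|_2^2)$. With (4.5) and (4.8),

$$\tilde Y'=\tilde V+O(\varepsilon),\qquad \tilde V'=-\tfrac12W_\kappa\sin2\tilde Y+O(\varepsilon+\|y\|_{\rm loc}),\qquad 2\theta'=\hat\varrho(k)\sin\tilde Y+O(\varepsilon).$$

The initial values are $(Y_0,V,0)$. By (4.11), the errors tend to zero in $L^1(0,\tau_0)$. Gronwall's inequality gives $\tilde Y\to Y$ and $2\theta\to\Theta$ uniformly.

Finally, $|\Phi|^2=\cosh2\theta\,R^2(X-q)+O(\varepsilon)$ in $L^1$. This proves the theorem. ∎

Section III takes the two limits in the opposite order and gives the same answer. Indeed, as $\beta\to0$ we have $J/s\simeq r(\tilde J/\varrho-F)/2$ and $M_0/Q\to1$, while the terms containing $N'$ or $\zeta$ are of higher order. Then (3.4) reduces to $-\tfrac12r^2Q\int(\varrho F^2-\tilde J^2/\varrho)$.

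## V. Transition curve and charge amplification

The dynamical statements in this section follow from (3.6). They are proved in the limit described by the theorem, over any fixed number of slow periods. Elsewhere they rest on the expansion of Sec. III.

### A. The transition curve

Launch the soliton from $q=0$ with velocity $v=rV>0$, as in [5]. Then $Y'^2+W\sin^2Y=V^2$. For $W>0$, trapped motion ($v<v_c$) and free motion ($v>v_c$) are separated by

$$\boxed{\,v_c=r\sqrt W\,},\qquad\text{that is,}\qquad r_c(K)=\frac{v}{\sqrt{W_\kappa(K/\beta)}}\quad\text{for }\beta\to0 . \tag{5.1}$$

For $W\le0$ this soliton is never trapped.

To evaluate $W_\kappa$, define

$$x_n=\frac{k^2}{4(1+n\kappa)^2},\qquad e_n=\frac{\kappa}{2+(2n+1)\kappa},\qquad \Pi_n=\prod_{l\ge n}\frac{(1+x_l)^2}{1+4x_l},$$

$$c_n=(1-\Pi_{n+1})\Big[e_n+\frac{2-x_n}{1+4x_n}\Big]+\frac{x_n(5-7x_n)}{(1+x_n)(1+4x_n)} .$$

**Proposition.**

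*(a) For all $\kappa,k>0$, we have $\hat\varrho(k)=\prod_{n\ge0}(1+x_n)^{-1}$ and*

$$W_\kappa(k)=\hat\varrho(k)^2\Big[\Pi_0-\frac{k^2}4\sum_{n\ge0}\frac{c_n}{1+n\kappa}\Big]. \tag{5.2}$$

*(b) If $\frac12\le\kappa_1<\kappa_2\le2$, $0<k\le(1+\kappa_1)/\sqrt2$ and $W_{\kappa_1}(k)\ge0$, then $W_{\kappa_2}(k)>W_{\kappa_1}(k)$.*

*(c) For every $0<\kappa<2$, $W_\kappa(k)\to1$ as $k\to0$, and $W_\kappa(k)<0$ for all large $k$.*

*(d) For $\kappa=1$,*

$$W_1(k)=\frac{\pi k}{\sinh\pi k}-\frac{\pi k^4}2\int_{-\infty}^\infty\frac{dp}{(1+p^2)^2(\cosh\pi k+\cosh\pi p)} . \tag{5.3}$$

*This function has exactly one positive zero $k_*$, and $1<k_*<\sqrt2$.*

The proof is in the Appendix. Part (b) establishes, in the stated range, the trend found numerically in [5]. With (d), it shows that the whole trapped region for $\kappa=1$ lies strictly inside the one for any $\kappa\in(1,2)$. Part (c) shows that for short periods the potential is inverted, so its wells lie at the zeros of $f$.

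### B. Comparison with five collective coordinates

For a slow soliton, the 5CC potential of [5] is

$$r\left[\mathcal F\cos Kq\cos2\phi+2p\,\mathcal F_K\sin Kq\sin2\phi\right].$$

As $\beta\to0$, $\mathcal F=Q\hat\varrho(K/\beta)$ and $p=P/Q$. Standard second-order averaging over $\phi$, with canonical pairs $(q,P)$ and $(\phi,Q)$, gives the potential

$$-\tfrac14r^2\,\partial_Q(\mathcal F^2)\cos^2Kq+\frac{r^2K\mathcal F\mathcal F_K}{2Q}\sin^2Kq .$$

This corresponds to $W^{\rm CC}=\mathcal F(Q\mathcal F_Q+K\mathcal F_K)/Q^2$. For $\kappa=1$ we have $Q\propto\beta$, so $\mathcal F$ is homogeneous of degree one in $(Q,K)$. Hence

$$W^{\rm CC}=\hat\varrho(k)^2=\frac{(\pi k/2)^2}{\sinh^2(\pi k/2)}>\frac{\pi k}{\sinh\pi k}>W_1(k).$$

In this limit the 5CC approximation overestimates the barrier at leading order for every $k>0$. It also predicts trapping at $q=0$ for $k>k_*$, where the field equation has none.

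### C. Charge amplification

For $W>0$, Eq. (3.6) implies

$$(Y'+\sqrt W\cos Y)'=-\sqrt W\sin Y\,(Y'+\sqrt W\cos Y).$$

For the launch above, it follows that

$$\Theta=\frac G{\sqrt W}\ln\frac{V+\sqrt W}{Y'+\sqrt W\cos Y} .$$

The modulus $|\Theta|$ is largest at the first return to $Y=0$ for trapped motion, and at $Y=\pi$ for free motion. In both cases

$$\frac{Q_{\max}}{Q(0)}=\cosh\left[\frac G{\sqrt W}\ln\left|\frac{v+v_c}{v-v_c}\right|\right]. \tag{5.4}$$

The amplification depends on $r$ only through $v/v_c$, so it survives as the force becomes weak. It diverges at the transition as $|v-v_c|^{-|G|/\sqrt W}$.

A soliton at rest at a zero of $f$ has $Y\equiv\pi/2$, and then

$$Q(t)=Q(0)\cosh(GrKt). \tag{5.5}$$

When $W<0$, the charge of every trapped soliton grows exponentially, because $\sin Y$ stays away from zero on its orbit.

The rate $rK\hat\varrho(K/\beta)$ is small for $K\ll\beta$ and for $K\gg\beta$. It is largest when the period is comparable to the soliton width, which suggests a mechanism for the instability reported in [4]. By (2.5), the center of charge also oscillates at frequency $2\omega$ with an amplitude proportional to $\tanh\Theta$. This is consistent with the slowly modulated fast oscillations seen in the simulations of [5] and missed by the 5CC equations.

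## VI. Conclusions

We derived the transition from trapped to free motion directly from the parametrically driven NLD equation. The threshold is (5.1), and its weakly relativistic coefficient is (5.2). Two further effects emerged: the barrier changes sign at short periods, and the charge is amplified along an unbroken symmetry according to (5.4) and (5.5).

The dynamical proof covers $1\le\kappa<2$, with the nonrelativistic limit taken before the weak-force limit. For $\kappa<1$ the nonlinearity is not Lipschitz, and for $\kappa\ge2$ the limiting NLS soliton is unstable. For those powers, and for fixed $\omega<1$, Eqs. (3.2)–(3.6) remain formal asymptotic results. We have not treated damping, and no simulations were performed.

## Appendix: Integrals and proof of the Proposition

**(a)** Put $\nu=1/\kappa$, $\xi=\kappa z$, $t=\tanh\xi$ and $\lambda=ik\nu/2$. For $p=\nu+n$, let $\varrho_p\propto\mathrm{sech}^{2p}\xi$ be a probability density, with mean $\langle\cdot\rangle_p$. The Beta integral gives

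$$m_p(c):=\langle e^{2c\xi}\rangle_p=\frac{\Gamma(p+c)\Gamma(p-c)}{\Gamma(p)^2},\qquad \langle te^{2c\xi}\rangle_p=\frac cp\,m_p,\qquad \langle t^2e^{2c\xi}\rangle_p=\frac{1+2c^2/p}{2p+1}\,m_p .$$

Note that $x_n=-\lambda^2/p^2$ and $e_n=1/(2p+1)$. Let $E_p=e^{2\lambda\xi}/m_p(\lambda)$. Euler's product for $\Gamma$ gives the formula for $\hat\varrho=m_\nu(\lambda)$, and also $\langle E_p^2\rangle_p=\Pi_n$. Define

$$D_p(\xi)=\int_{-\infty}^\xi\varrho_p(E_p-1),\qquad I_p=\int\frac{D_p^2}{\varrho_p}\,d\xi .$$

Then $W_\kappa/\hat\varrho^2=\Pi_0+k^2\nu^2I_\nu$.

With $H=E_{p+1}(\lambda/p+t)-t$, differentiation verifies

$$D_{p+1}-D_p=\frac{\varrho_pH}{2p},\qquad \frac{p+1}{\varrho_{p+1}}-\frac p{\varrho_p}=\Big(\frac t{2\varrho_{p+1}}\Big)' .$$

Using these identities and integrating by parts,

$$(p+1)I_{p+1}-pI_p=\frac\lambda p\int D_{p+1}E_{p+1}-\frac{\langle H^2\rangle_p}{4p}=\frac{2(1-\Pi_{n+1})-\langle H^2\rangle_p}{4p}.$$

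The three moments above give

$$\langle H^2\rangle_p=-e_n(1-\Pi_{n+1})-\frac{9x_n\Pi_{n+1}}{1+4x_n}+\frac{4x_n}{1+x_n} .$$

Hence $(p+1)I_{p+1}-pI_p=c_n/(4p)$.

For large $p$, $|E_p-1|\le C(|t|+1/p)$. Integrating over the nearer tail gives $|D_p|\le C\varrho_p/p$, so $pI_p\to0$. Summing over $n$ proves (5.2).

**(b)** The factor $\hat\varrho$ is positive and increases with $\kappa$. It suffices to show that the bracket in (5.2) strictly increases with $\kappa$ when $\frac12\le\kappa\le2$ and $k\le(1+\kappa)/\sqrt2$.

In this range $x_n\le1/8$ for $n\ge1$. On $[0,1/8]$ the derivative of $\ln[(1+4x)/(1+x)^2]$ lies in $[8/9,2]$. So each $1-\Pi_n$ with $n\ge1$ is positive and decreases with $\kappa$.

First let $n\ge1$, and put $u=1+n\kappa$ and $x=x_n$. Then

$$u^2\,\partial_\kappa\Big\{\frac1u\Big[e_n+\frac{2-x}{1+4x}\Big]\Big\}=-n\Big[e_n+\frac{2-11x-4x^2}{(1+4x)^2}\Big]+\frac{2u}{(2u+\kappa)^2}<-\frac14+\frac{12}{49}<0 .$$

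At fixed $k$, the remaining part of $c_n/u$ is proportional to $x^{3/2}(5-7x)/[(1+x)(1+4x)]$. This increases with $x$ on $(0,1/8]$. Thus $c_n/u$ decreases with $\kappa$.

For $n=0$, we have $\Pi_0-x_0c_0=-(1-\Pi_1)(1+x_0e_0)$ plus a term independent of $\kappa$. Put $\sigma=-\ln\Pi_1$. The derivative bounds above give

$$\sigma\le2\sum_{n\ge1}x_n\le\frac94\sum_{l\ge3}\frac1{l^2}<1,\qquad \partial_\kappa\sigma\le-\frac{8\sigma}{9(1+\kappa)} .$$

Therefore

$$\partial_\kappa\ln(1-\Pi_1)=\frac{\partial_\kappa\sigma}{e^\sigma-1}<-\frac1{2(1+\kappa)},\qquad \partial_\kappa\ln(1+x_0e_0)\le\frac{(1+\kappa)^2}{4(2+\kappa)^2}\le\frac1{2(1+\kappa)} .$$

So $(1-\Pi_1)(1+x_0e_0)$ decreases, which proves (b).

**(c)** The limit $k\to0$ follows from (4.1), since $|j|\le C\varrho$.

For $k\to\infty$, put $a=k\nu/2$ and $\digamma=\Gamma'/\Gamma$, and write

$$c_n=(1-\Pi_{n+1})e_n+2-\frac{4x_n}{1+x_n}-\Pi_{n+1}\frac{2-x_n}{1+4x_n}. \tag{A1}$$

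For $p\ge a^{3/2}$, the product gives $\ln\Pi_{n+1}=-2a^2/p+O(a/p)$. Stirling's formula gives $\Pi_0=O(a^{1-2\nu})$, and $\nu>1/2$. The sequence $\Pi_n$ decreases while $x_n>2$ and increases afterwards. Hence $\Pi_{n+1}=O(a^{1-2\nu})$ uniformly for $p\le a^{3/2}$.

Divide (A1) by $p$ and sum over $p<p_{\max}$. Let $p_{\max}\to\infty$ and then $a\to\infty$. Up to $o(1)$, the four terms contribute

$$\digamma(\nu+\tfrac12)-\digamma(\nu),\qquad 2\ln p_{\max}-2\digamma(\nu),\qquad 4\digamma(\nu)-4\ln a,$$

$$-2\int_0^{p_{\max}}e^{-2a^2/p}\,\frac{dp}p=-2\ln\frac{p_{\max}}{2a^2}-2\digamma(1).$$

By the duplication formula, their sum is $2[\digamma(2\nu)-\digamma(1)]$. Thus

$$\frac{W_\kappa(k)}{k^2\hat\varrho(k)^2}\longrightarrow-\frac{\digamma(2/\kappa)-\digamma(1)}{2\kappa}<0 .$$

**(d)** As in (4.12), $\int j^2/\varrho$ is the bilinear form of $L^{-1}P_c$ evaluated on $\sqrt\varrho\,e^{ikz}$. For $\kappa=1$, the normalized continuum eigenfunctions of $L$ are

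$$\varphi_p=\frac{e^{ipz}(\tanh z-ip)}{\sqrt{2\pi(1+p^2)}},\qquad L\varphi_p=(1+p^2)\varphi_p,\qquad \varphi_p^*=\varphi_{-p}.$$

With $\sqrt\varrho=\mathrm{sech}\,z/\sqrt2$,

$$\int\sqrt\varrho\,e^{ikz}\varphi_p\,dz=\frac{ik\sqrt\pi}{2\sqrt{1+p^2}}\,\mathrm{sech}\frac{\pi(k+p)}2 .$$

Multiplying the values at $p$ and $-p$, dividing by $1+p^2$ and integrating gives (5.3). Equivalently,

$$\frac{\sinh\pi k}{\pi k}\,W_1(k)=1-\frac{k^3}2\int\frac{\sinh\pi k}{\cosh\pi k+\cosh\pi p}\,\frac{dp}{(1+p^2)^2}.$$

The right side strictly decreases with $k$. At $k=1$ it exceeds $1-\pi/4>0$. At $k=\sqrt2$ the hyperbolic ratio exceeds $3/4$ for $|p|\le1$, and $\int_{-1}^1(1+p^2)^{-2}dp>1$, so the right side is negative. ∎
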